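# How many relations does a non-capable group of class two and prime exponent need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a non-capable finite group of class two and odd prime exponent $p$, with $G/Z(G)$ of rank $n$. The best previous lower bound for the number of independent commutator relations of $G$ was of order $n^{2/3}$. We prove that the minimum over all $p$ and $G$ is $n+(2+o(1))\,n/\log_2 n$. For a fixed prime the minimum is $(c_p+o(1))n$, where $c_p>1$ and $c_p\to1$ as $p\to\infty$.

## 1. Introduction

A group is *capable* if it is isomorphic to $H/Z(H)$ for some group $H$. Throughout, $p$ is an odd prime and $\log$ means $\log_2$. For a finite nonabelian group $G$ of class two and exponent $p$, put
$$n=n(G)=\dim_{\mathbb F_p}G/Z(G),\qquad r=r(G)=\binom n2-\dim_{\mathbb F_p}[G,G].$$
Thus $r$ is the number of independent relations among the commutators of a basis of $G/Z(G)$. For $n\ge4$, let $r_p(n)$ be the least value of $r(G)$ among the non-capable such groups with $n(G)=n$. Then "$r<r_p(n)$" is the best possible criterion of the form "few relations imply capability".

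### Previous results

Magidin [M1, §5], using an argument of McKinnon, proved that $G$ is capable if $r\le2$. He later proved ([M2]; [M3, Theorem 5.26]) that $G$ is capable if $f(r+1)<n$, where
$$f\left(\binom a2+b\right)=\binom a3+\binom b2\qquad(0\le b\le a).$$
To my knowledge this is the strongest previous criterion in terms of $n$ and $r$.

In the other direction, central products give $r_p(n)\le 2n-3$ by [HN, Proposition 1]. Magidin's description of the epicentre of an amalgamated coproduct [M4, §2], applied to extraspecial groups of order $p^5$, gives $r_p(n)\le 3n/2-1$ when $4\mid n$. These results place $r_p(n)$ between about $\frac12(6n)^{2/3}$ and about $\frac32n$.

### New results

**Theorem 1.** *The group $G$ is capable if any one of the following holds:*

1. $r\le n$;
2. $r\le n+1$ *and* $n\ge5$;
3. $r<n-1+\dfrac{n}{2\log(4n)}$.

This contains Magidin's criterion for every $n$ and is strictly stronger for every $n\ge7$. Indeed, $f(6)=4$, $f(8)=5$, $f(9)=7$, and $f(n+2)\ge n$ for $n\ge7$.

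The main theorem determines the optimal criterion valid for all primes, up to and including its second-order term.

**Theorem 2.** *As $n\to\infty$,*
$$\min_p r_p(n)=n+(2+o(1))\frac n{\log n}.$$
*The same formula holds for $r_p(n)$, uniformly in $p\ge\log n$.*

For a fixed prime the leading coefficient is strictly larger.

**Theorem 3.** *For each odd prime $p$, the limit $c_p=\lim_{n\to\infty} r_p(n)/n$ exists. It satisfies*
$$1<c_p\le1+\frac1{2p-2},\qquad c_p=1+O\!\left(\frac{\log p}{p^2}\right).$$
*Moreover, $r_p(n)\ge c_pn-1$ for all $n\ge4$.*

The exact value of $c_p$ is not determined here.

### Method and credits

We translate the problem into one about three-term modules over an exterior algebra. We replace such a module by a Borel-fixed point of King's moduli space [K], and then bound its size by a matching argument and an entropy inequality.

The use of Borel-fixed objects is modelled on generic initial ideals and algebraic shifting. That torus-fixed quiver representations are graded is a standard idea; see [R]. Lemma 4.1 is the classical argument of Flanders [F]. Lemma 5.2 adapts the well-known entropy proof of the edge-isoperimetric inequality for the cube. Our examples use Lefschetz elements of exterior algebras, which Iyengar and Walker [IW] used to construct counterexamples of a different kind.

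## 2. From groups to modules

Let $W$ be a vector space with basis $x_1,\dots,x_d$. A *module in $d$ variables* is a finite-dimensional graded $\Lambda W$-module. Thus the $x_i$ act with degree one, anticommute, and have square zero. All submodules are graded.

A module has *type $(m,\delta)$*, where $m\ge1$, if
$$M=M_0\oplus M_1\oplus M_2,\qquad \dim M_0=\dim M_2=m,\qquad\dim M_1=m+\delta.$$
It is *Lefschetz* if, in addition, some $\beta\in\Lambda^2W$ maps $M_0$ bijectively onto $M_2$.

Let $U$ be an $\mathbb F_p$-space of dimension $n\ge2$. The free group of class two and exponent $p$ on a basis of $U$ has derived subgroup $\Lambda^2U$. For a subspace $X\le\Lambda^2U$, let $G_X$ be its quotient by $X$. Define $\Delta:\Lambda^3U\to\Lambda^2U\otimes U$ by
$$\Delta(a\wedge b\wedge c)=(a\wedge b)\otimes c+(b\wedge c)\otimes a+(c\wedge a)\otimes b.$$
We use two results of Magidin ([M1, §§3–4]; see also [M3, §§2–4]).

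* $G_X$ is non-capable if and only if some $v\in\Lambda^2U\setminus X$ satisfies $v\otimes U\subseteq X\otimes U+\Delta(\Lambda^3U)$.
* Every finite nonabelian group $G$ of class two and exponent $p$ has the form $K\times C_p^s$ with $Z(K)=[K,K]$, and $G$ is capable if and only if $K$ is.

The algebra $\Lambda U^*$ acts on $\Lambda U$ by contraction. For $X'\le\Lambda^2U$, put
$$T(X')=\{\gamma\in\Lambda^3U:\ U^*\gamma\subseteq X'\}.$$

**Lemma 2.1.** *$G_X$ is non-capable if and only if there are $X'\le\Lambda^2U$ and $\beta\in\Lambda^2U^*$ such that*
$$X=X'\cap\ker\beta\ne X'\qquad\text{and}\qquad \beta\,T(X')=U.$$

*Proof.* Let $v\notin X$, put $X'=X+\langle v\rangle$, and let $\beta$ be any form with $\beta(X)=0$ and $\beta(v)=1$. For $\gamma\in\Lambda^3U$ and $x\in U^*$ we have $x\gamma=(1\otimes x)\Delta\gamma$ and $\beta\gamma=(\beta\otimes1)\Delta\gamma$. Hence $v\otimes u-\Delta\gamma\in X\otimes U$ if and only if $\gamma\in T(X')$ and $\beta\gamma=u$. Now apply Magidin's criterion. ∎

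**Proposition 2.2.**

(a) *If $G$ is non-capable, there is a Lefschetz module over $\mathbb F_p$, in $n$ variables, of type $(n,\,r+1-n)$.*

(b) *Let $M=M_0\oplus M_1\oplus M_2$ be a module over $\mathbb F_p$ in $d=2k\ge4$ variables. Suppose that $\beta=\sum_{i=1}^kx_{2i-1}x_{2i}$ has rank $\rho>0$ on $M_0$. Then for all $n\ge d+2$,*
$$r_p(n)<\binom d2+\lceil n/\rho\rceil\dim M_1.$$

*Proof.* (a) Replacing $G$ by $K$ changes neither $n$ nor $r$. So we may assume $G=G_X$, with $\dim U=n$ and $\dim X=r$. Take $X'$ and $\beta$ from Lemma 2.1. Let $W=U^*$, $M_2=U$ and $M_1=X'$, and let $M_0$ be a complement to the kernel of $\beta$ in $T(X')$.

(b) Replace $M$ by a direct sum of $\lceil n/\rho\rceil$ copies of itself. Then replace $M_2$ by a quotient of dimension $n-d$ onto which $\beta M_0$ maps surjectively. Let $U=W^*\oplus M_2$, so that $W\subseteq U^*$, and let $\xi_1,\dots,\xi_d$ be the basis of $W^*$ dual to the $x_j$. For $z\in M_1$ and $s\in M_0$, put
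$$\lambda(z)=\sum_j\xi_j\wedge x_jz,\qquad \gamma_s=\sum_{j<l}\xi_j\wedge\xi_l\wedge x_lx_js.$$
Set $X'=\Lambda^2W^*+\lambda(M_1)$ and $X=X'\cap\ker\beta$. Then $X\ne X'$.

We have $x_j\gamma_s=\lambda(x_js)$ and $x_j\lambda(z)=x_jz$. Contracting $\gamma_s$ with an element of $M_2^*$ gives an element of $\Lambda^2W^*$. Thus $\gamma_s\in T(X')$ and $\beta\gamma_s=\beta s$.

Also $\Lambda^3W^*\subseteq T(X')$, and $\beta(\xi_{2i-1}\wedge\xi_{2i}\wedge\xi_j)=\pm\xi_j$ for $j\notin\{2i-1,2i\}$. Therefore $\beta T(X')=U$, and $G_X$ is non-capable.

Suppose $u\wedge U\subseteq X$. Since $\beta$ vanishes on $X$ and is nondegenerate on $W^*$, we have $u\in M_2$. Since elements of $X$ have no $\Lambda^2M_2$-component and $\dim M_2\ge2$, we get $u=0$. So $n(G_X)=n$ and $r(G_X)=\dim X'-1$. ∎

## 3. The upper bounds

Let $d=2k\ge4$, let $\beta$ be as in Proposition 2.2(b), and take
$$(M_0,M_1,M_2)=(\Lambda^{k-1}W,\ \Lambda^kW,\ \Lambda^{k+1}W).$$
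Then $\dim M_1/\dim M_0=1+1/k$.

**Lemma 3.1.** *Over $\mathbb F_p$, the kernel of $\beta:M_0\to M_2$ has dimension at most $\binom{2k}{k+1-2p}$. In particular, $\beta$ is bijective if $k\le2p-2$.*

*Proof.* Up to sign, a monomial is a product of some pairs $x_{2i-1}x_{2i}$ and some variables whose partners are absent. Multiplication by $\beta$ preserves the set of unpaired variables. Fix this set. In degree $k-1$ its size is $k+1-2j$ for some $j\ge1$. The corresponding block of $\beta$ is the inclusion matrix of $(j-1)$-subsets against $j$-subsets of the $2j-1$ remaining pairs.

By Wilson's theorem [W], this matrix is equivalent over $\mathbb Z$ to a diagonal matrix in which $j-i$ occurs $\binom{2j-1}i-\binom{2j-1}{i-1}$ times, for $0\le i<j$. Its nullity modulo $p$ is therefore at most $\binom{2j-1}{j-p}$. This is the number of monomials of degree $k+1-2p$ with the given unpaired variables. Sum over the blocks. ∎

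Take $k=\lfloor\frac12\log n-\log\log n\rfloor$. For $n$ large and $p\ge\log n$, Proposition 2.2(b) gives
$$r_p(n)<\binom{2k}2+\Big(1+\frac1k\Big)n+4^k=n+(2+o(1))\frac n{\log n}.\tag{1}$$

For fixed $p$, taking $k=2p-2$ gives
$$\limsup_n \frac{r_p(n)}n\le1+\frac1{2p-2}.\tag{2}$$

Finally, when $k\ge2p-1$,
$$\binom{2k}{k+1-2p}\Big/\binom{2k}{k-1}=\prod_{i=2}^{2p-1}\frac{k-i+1}{k+i}\le e^{-(p-1)(2p-1)/k}\le e^{-p^2/k}.$$
For smaller $k$ the left side is zero. Taking $k=\lfloor p^2/(2\ln p)\rfloor$ gives
$$\limsup_n \frac{r_p(n)}n\le\frac{1+1/k}{1-p^{-2}}=1+O\!\left(\frac{\log p}{p^2}\right).\tag{3}$$

## 4. A multigraded replacement

Extension of scalars preserves Lefschetz modules. From now on, unless stated otherwise, we work over an algebraically closed field $\mathbb F$.

**Lemma 4.1.** *Let $x,y:V\to V'$ be linear maps with $\operatorname{rk}(x+\tau y)\le\operatorname{rk}x$ for all $\tau\in\mathbb F$. Then $y(\ker x)\subseteq\operatorname{im}x$ and $\operatorname{rk}y\le\operatorname{rk}x$.*

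*Proof.* Let $xv_1,\dots,xv_a$ be a basis of $\operatorname{im}x$, and let $v\in\ker x$. The polynomial
$$(x+\tau y)v_1\wedge\dots\wedge(x+\tau y)v_a\wedge\tau yv$$
vanishes identically. Its coefficient of $\tau$ shows that $yv\in\operatorname{im}x$. For the second assertion, take the coefficient of $\tau^{a+1}$ in each $(a+1)$-minor of $x+\tau y$. ∎

Call $x\in W$ *regular* on a module if $W\cdot\ker x\subseteq\operatorname{im}x$. The elements of maximal rank form a dense open subset of $W$, and they are regular by Lemma 4.1.

For a module $N$ in degrees $0,1,2$, define its *excess* by $\operatorname{ex}N=\dim N_2-\dim N_0$. If $x$ is regular on $N$, then
$$N(x)=\ker(x|N_0)\oplus xN_0\oplus xN_1$$
is a submodule. Since $x^2=0$,
$$\operatorname{ex}N(x)=\operatorname{rk}(x|N)-\dim N_0\le\dim N_1-\dim N_0.\tag{4}$$

A module of type $(m,\delta)$ is *semistable* if all its submodules have nonnegative excess. Lefschetz modules are semistable.

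**Lemma 4.2.** *Every submodule $N$ of a semistable module $M$ of type $(m,\delta)$ satisfies*
$$\dim N_0\le\dim N_1\le\dim N_2+\delta.$$

*Proof.* The first inequality follows from (4) and $\operatorname{ex}N(x)\ge0$. The dual module $M^*$, with degrees reversed, is semistable because $\operatorname{ex}N^\perp=\operatorname{ex}N$ for every submodule $N$. The first inequality for $N^\perp$ is the second inequality for $N$. ∎

A module is *multigraded* if each graded piece is a direct sum of weight spaces indexed by $\mathbb Z^d$, and $x_i$ adds the $i$-th unit vector to the weight. For a multigraded module $M$ of type $(m,\delta)$, define
$$(\phi_1,\dots,\phi_d)=(\text{sum of the weights of }M_2)-(\text{sum of the weights of }M_0),$$
counting weights with multiplicity. For $a<b$, consider the following condition on a module.

> $(S_{ab})$ For every $\tau\in\mathbb F$, some degree-preserving linear automorphism conjugates $x_a$ to $x_a+\tau x_b$ and commutes with all $x_c$, $c\neq a$.

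**Proposition 4.3.** *Suppose there is a Lefschetz module of type $(m,\delta)$ in $d$ variables. Then there is a multigraded semistable module $M$ of the same type, in $d$ variables, such that:*

(i) *$(S_{ab})$ holds for all $a<b$;*

(ii) *$\phi_i\le\delta$ for all $i$, and $\sum_i\phi_i=2m$; in particular $d\delta\ge2m$;*

(iii) *if $d\delta=2m$, then $\operatorname{rk}x_i=m+\delta$ for all $i$.*

*Proof.* **The moduli space.** Let $R$ be the affine variety of module structures $\mathbf x=(x_1,\dots,x_d)$ on a fixed graded space of dimensions $m,m+\delta,m$. The group $\Gamma=\prod_{q=0}^2GL(M_q)$ acts on $R$ by conjugation. Put $\chi(g)=\det g_2/\det g_0$. Let $A_\nu$ be the space of regular functions $\theta$ on $R$ satisfying
$$\theta(g\mathbf xg^{-1})=\chi(g)^\nu\theta(\mathbf x).$$
Letting $g$ act as $\tau^q$ on $M_q$ shows that such a $\theta$ is homogeneous of degree $2m\nu$. In particular $A_0=\mathbb F$.

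Let $R^{ss}$ be the set of points at which some $\theta\in A_\nu$ with $\nu\ge1$ is nonzero. It is nonempty, since $\det(\beta:M_0\to M_2)$ belongs to $A_1$. We use the following standard facts of geometric invariant theory, valid in every characteristic ([K, §2], [MFK]). The variety $\mathcal Q=\operatorname{Proj}\bigoplus_{\nu\ge0}A_\nu$ is projective. The map $R^{ss}\to\mathcal Q$ is surjective, and each fibre contains exactly one $\Gamma$-orbit that is closed in $R^{ss}$.

The group $GL_d$ acts on $R$ by linear substitutions. This action commutes with $\Gamma$, so it induces an action on $\mathcal Q$. Let $B$ be the Borel subgroup of substitutions $x_a\mapsto\sum_{b\ge a}c_{ab}x_b$. By Borel's fixed point theorem [B, 10.4], $B$ fixes a point of $\mathcal Q$. It therefore preserves the closed orbit over that point. Let $M$, with structure $\mathbf x$, belong to this orbit. Then (i) holds. Fix $\theta_0\in A_{\nu_0}$, with $\nu_0\ge1$, such that $\theta_0(\mathbf x)\ne0$.

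**Semistability.** Given a submodule $N$, let $g_\tau$ act as $\tau$ on $N$ and as the identity on a graded complement. Then $g_\tau\mathbf xg_\tau^{-1}$ is polynomial in $\tau$. Hence so is $\tau^{\nu_0\operatorname{ex}N}\theta_0(\mathbf x)$, which forces $\operatorname{ex}N\ge0$.

**The multigrading.** Consider the algebraic group of pairs $(g,(\tau_i))\in\Gamma\times(\mathbb F^\times)^d$ such that $gx_ig^{-1}=\tau_ix_i$ for all $i$. It maps onto $(\mathbb F^\times)^d$. Hence it contains a torus mapping onto $(\mathbb F^\times)^d$ [B, 11.14]. The $\tau_i$ are independent characters of this torus, so they generate a copy of $\mathbb Z^d$ in its character group. Decompose each $M_q$ into eigenspaces for the torus. The operator $x_i$ multiplies the character by $\tau_i$. Choosing an origin in each coset of $\mathbb Z^d$ gives a multigrading.

**A degree bound.** Consider any point of $R$, and let $\rho\le m+\delta$ be the maximal rank of an element of $W$ on the corresponding module. Every tuple $(w_1,\dots,w_d)\in W^d$, acting on this module, defines a point of $R$. We claim that for $\theta\in A_\nu$,
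$$\deg_\tau\theta(w_1,\dots,\tau w_i,\dots,w_d)\le\nu(\rho-m)\le\nu\delta.\tag{5}$$
This is a closed condition on the tuple, so we may assume that $w_i$ has rank $\rho$. Let $N$ be the submodule associated with $w_i$ in (4), which has excess $\rho-m$, and define $g_\tau$ as above. The operator $w_i$ kills $N$ and has image in $N$, so $g_\tau w_ig_\tau^{-1}=\tau w_i$. The conjugates of the other $w_j$ are polynomial in $\tau$. Therefore
$$\tau^{\nu(\rho-m)}\,\theta(w_1,\dots,\tau^{-1}w_i,\dots,w_d)$$
is polynomial in $\tau$. This proves (5).

Return to $M$, and let $g$ act as $\tau^{u_i}$ on vectors of weight $u$. Conjugating by $g$ gives
$$\theta_0(x_1,\dots,\tau x_i,\dots,x_d)=\tau^{\nu_0\phi_i}\theta_0(\mathbf x).$$
By (5), $\phi_i\le\rho-m\le\delta$. Homogeneity of $\theta_0$ gives $\sum\phi_i=2m$. This proves (ii).

**The case $d\delta=2m$.** Here (5) and homogeneity show that $\operatorname{diag}(\tau_1,\dots,\tau_d)$ multiplies every element of $A_\nu$ by $(\tau_1\cdots\tau_d)^{\nu\delta}$. So the diagonal torus acts trivially on $\mathcal Q$. Its conjugates generate $GL_d$, which therefore also acts trivially and preserves the orbit of $M$. Thus all nonzero elements of $W$ have rank $\rho$ on $M$. Since now $\phi_i=\delta$, we have $\rho=m+\delta$. ∎

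## 5. Matchings, entropy, and Theorem 1

**Lemma 5.1.** *Let $M$ be multigraded and semistable, and choose bases of $M_0$ and $M_2$ consisting of weight vectors. There is a bijection $s\mapsto s'$ between these bases, and a label $\{a,b\}$ for each pair $(s,s')$, such that $s'$ has nonzero coefficient in $x_ax_bs$. Exactly $\phi_i$ of the pairs have $i$ in their label.*

*Proof.* Join $s$ to every basis vector occurring in some $x_ax_bs$. A set $\Sigma$ of basis vectors of $M_0$ generates a submodule whose degree-two part lies in the span of the neighbours of $\Sigma$. By semistability, $\Sigma$ has at least $|\Sigma|$ neighbours. Hall's marriage theorem gives the bijection. Summing the differences of the weights of $s'$ and $s$ gives the last assertion. ∎

**Lemma 5.2.** *Let $S=\bigoplus_q S_q$ be a multigraded module. Let $\omega_q\ge0$ be real numbers with $\|S\|:=\sum_q\omega_q\dim S_q>0$. Then*
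$$2\sum_{j=1}^d\sum_q\min(\omega_q,\omega_{q+1})\operatorname{rk}(x_j|S_q)\le\|S\|\log\dim S.$$

*Proof.* Take a basis that is homogeneous for both degree and weight. Choose a random basis vector, giving probability $\omega_q/\|S\|$ to each vector of degree $q$. Let $u=(u_1,\dots,u_d)$ be its weight. The distribution of $u$ does not depend on the basis, and its Shannon entropy satisfies
$$\log\dim S\ge H(u)=\sum_jH(u_j\mid u_1,\dots,u_{j-1}).$$

To estimate the $j$-th term, use a homogeneous Jordan basis for $x_j$. Its blocks are singletons and pairs $\{v,x_jv\}$, and exactly $\operatorname{rk}(x_j|S_q)$ of the pairs begin in degree $q$. The block $C$ containing the random vector determines $u_1,\dots,u_{j-1}$. Thus the $j$-th term is at least $H(u_j\mid C)$.

The binary entropy of $\alpha$ is at least $2\min(\alpha,1-\alpha)$. So each pair beginning in degree $q$ contributes at least $2\min(\omega_q,\omega_{q+1})/\|S\|$ to $H(u_j\mid C)$. ∎

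**Proof of Theorem 1.** Let $G$ be non-capable. By Proposition 2.2(a), there is a module $M$ as in Proposition 4.3 with $d=m=n$ and $\delta=r+1-n$. Part (ii) gives $\delta\ge2$, that is, $r\ge n+1$. This proves part 1.

Lemma 5.2, with all $\omega_q=1$, gives
$$2\sum_i\operatorname{rk}x_i\le(3n+\delta)\log(3n+\delta).\tag{6}$$
If $\delta=2$, Proposition 4.3(iii) turns this into
$$\frac{2n(n+2)}{3n+2}\le\log(3n+2).$$
This fails at $n=5$, since $70/17>4.1>\log17$. For $n\ge5$ the left side has derivative greater than $2/3$ and the right side has derivative less than $1/3$. So it fails for all $n\geq 5$. This proves part 2.

For part 3, fix $i$ and put $K=\ker(x_i|M_0)$ and $I=x_iM_1$. By $(S_{ib})$ and Lemma 4.1, $x_bK\subseteq x_iM_0$ for $b\ge i$. Hence $x_ax_bK\subseteq I$ whenever $\max(a,b)\ge i$.

Apply Lemma 5.1 to bases extending bases of $K$ and $I$. At most $\operatorname{rk}x_i$ pairs have $s\notin K$ or $s'\in I$. Every other pair has both entries of its label less than $i$, so there are at most $(i-1)\delta/2$ of these. Thus
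$$\operatorname{rk}x_i\ge n-(i-1)\delta/2.$$
Since $d\ge2n/\delta$,
$$\sum_i\operatorname{rk}x_i\ge\int_0^{2n/\delta}(n-u\delta/2)\,du=\frac{n^2}\delta.$$
If $\delta\le n$, then (6) gives $\delta\ge n/(2\log(4n))$. If $\delta>n$, the same bound is trivial. ∎

## 6. Lengthening a module, and Theorem 3

For a module $P$, let $P[j]$ be its truncation to $P_j\oplus P_{j+1}\oplus P_{j+2}$, placed in degrees $0,1,2$. The notation $O_t(\delta)$ means a quantity bounded in absolute value by $C_t\delta$, where $C_t$ depends only on $t$. In particular, $C_t$ is independent of $d$ and of the field. Chains of submodules run from zero to the whole module and may have repetitions.

**Lemma 6.1.** *Let $M$ be semistable of type $(m,\delta)$, and let $t\ge0$. There are a module $P=P_0\oplus\dots\oplus P_{t+2}$ and a chain of submodules of $M$ with the following properties.*

(i) *$\dim P_q=2^{-t}m+O_t(\delta)$ for $0\le q\le t+2$.*

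(ii) *The chain has $2^t$ "main" factors, consisting of $\binom tj$ copies of $P[j]$ for each $0\le j\le t$. Its other $2^t-1$ factors have total dimension $O_t(\delta)$.*

(iii) *If $M$ is as in Proposition 4.3 and $t\le d$, we may also require the following. The module $P$ and the chain are multigraded. The isomorphisms in (ii) preserve weights up to translation. The operators $x_1,\dots,x_t$ vanish on $P$, and $P$ satisfies $(S_{ab})$ for $t<a<b$.*

*Proof.* For $t=0$ take $P=M$. Suppose the result holds for $t$, and write $\lesssim$ and $\approx$ for inequality and equality up to $O_t(\delta)$.

By (i) and (ii), the three components of any member of the chain have approximately equal dimensions. Given a submodule $Q$ of $P[j]$, apply Lemma 4.2 to its preimage in $M$. This gives
$$\dim Q_0\lesssim\dim Q_1\lesssim\dim Q_2.\tag{7}$$

Choose $x$ regular on $P$. Put $Z_q=\ker(x|P_q)$ and $E_q=xP_{q-1}$, with dimensions $z_q$ and $e_q$. For $0\le j\le t$, both $(Z_j,E_{j+1},E_{j+2})$ and $(0,Z_{j+1},E_{j+2})$ are submodules of $P[j]$. By (7),
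$$2^{-t}m-e_{j+1}\approx z_j\lesssim e_{j+1}\le z_{j+1}\lesssim e_{j+2}\approx2^{-t}m-z_{j+1}.$$
Consequently
$$z_j\approx e_{j+1}\approx z_{j+1}\approx e_{j+2}\approx2^{-t-1}m.\tag{8}$$

Regularity shows that
$$P^-=(Z_0,E_1,\dots,E_{t+1},E_{t+2})\ \subseteq\ P^+=(Z_0,Z_1,\dots,Z_{t+1},E_{t+2})$$
are submodules of $P$. By (8), $\dim P^+/P^-=O_t(\delta)$. The maps
$$(-1)^qx:(P/P^+)_q\longrightarrow P^-_{q+1}\qquad(0\le q\le t+1)$$
are isomorphisms, and they intertwine the actions of $W$ between these degrees.

Place $P^-$ in degrees $0,\dots,t+2$ and $P/P^+$ in degrees $1,\dots,t+3$. Identify their common degrees by these maps, and call the result $P'$. Any three consecutive degrees of $P'$ lie in one of the two modules, so $P'$ is a module. By (8), it satisfies (i) for $t+1$.

The chain $0\subseteq P^-\subseteq P^+\subseteq P$ refines each main factor $P[j]$ into $P'[j]$, a factor of dimension $O_t(\delta)$, and $P'[j+1]$. Pascal's rule gives (ii).

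In the situation of (iii), take $x=x_{t+1}$. It is regular by the inductive hypothesis and Lemma 4.1. The construction respects weights after translating those of $P/P^+$. The operators $x_1,\dots,x_{t+1}$ vanish on $P'$. For $a>t+1$, the automorphisms in $(S_{ab})$ commute with $x$, so they induce the required automorphisms of $P'$. ∎

**Proof of Theorem 3.** Define $c_p$ to be the infimum of $(m+\delta)/m$ over all Lefschetz modules over $\mathbb F_p$, in any number of variables. Proposition 2.2(a) gives $r_p(n)+1\ge c_pn$.

Conversely, take any Lefschetz module and choose a basis of $W$ in which $\beta=\sum_{i\le k} x_{2i-1}x_{2i}$. Pair each remaining variable with a new variable acting as zero, and adjoin one further pair acting as zero. Adding the products of these pairs to $\beta$ does not change its action. Proposition 2.2(b) now gives $\limsup r_p(n)/n\le(m+\delta)/m$. Hence $r_p(n)/n\to c_p$. The upper bounds for $c_p$ are (2) and (3).

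It remains to prove $c_p>1$. Apply Lemma 6.1, with $t=2p-2$, to a Lefschetz module over $\overline{\mathbb F}_p$. For each member $N$ of the chain, $\beta:N_0\to N_2$ is injective, so its cokernel has dimension $\operatorname{ex}N=O_t(\delta)$. Passing to the main factors, each map $\beta:P_j\to P_{j+2}$ with $0\le j\le t$ has cokernel of dimension $O_t(\delta)$. The same therefore holds for $\beta^p:P_0\to P_{2p}$.

But $\beta$ is a sum of commuting elements of square zero, so $\beta^p=0$ in characteristic $p$. Thus $\dim P_{2p}=O_t(\delta)$, and Lemma 6.1(i) gives $m=O_t(\delta)$. So $\delta/m$ is bounded below by a positive constant depending only on $p$. ∎

## 7. The sharp second-order term

**Proposition 7.1.** *For every $0<\varepsilon<1/4$ there is a number $D_0$, independent of the field and of $d$, with the following property. If a Lefschetz module of type $(m,\delta)$ exists and $D:=2m/\delta\ge D_0$, then*
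$$\log(4m)\ge(1-4\varepsilon)D.$$

*Proof.* Choose $L$ with $(1-\varepsilon)^L\le\varepsilon/4$. We shall take $t$ large in terms of $\varepsilon$ and $L$, and then $D_0$ large in terms of $\varepsilon$, $L$ and $t$. Put
$$\eta=2^{-t}\binom t{\lfloor t/2\rfloor},$$
which tends to zero as $t\to\infty$.

Take $M$ from Proposition 4.3, so that $d\ge D$. Take $P$ and a chain in $M$ as in Lemma 6.1(iii). Since $\delta\le2m/D_0$, we may assume that $\dim P_q\le2^{1-t}m$ for all $q$, and that every term $O_t(\delta)$ below has absolute value at most $\eta m$.

Set $\omega_q=\binom tq$, which is zero outside $0\le q\le t$, and define $\|\cdot\|$ as in Lemma 5.2. Then $\|P\|\le2m$. By unimodality of the binomial coefficients,
$$\sum_{q\in\mathbb Z}|\omega_{q+1}-\omega_q|\,a_q\le4\eta m\qquad\text{whenever }0\le a_q\le2^{1-t}m.\tag{9}$$

Let $h=\lfloor(1-\varepsilon)D\rfloor$ and $i=h-L$. For $D_0$ large, $i-t\ge(1-2\varepsilon)D$. Define multigraded submodules of $P$ by
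$$S^0=P,\qquad S^l=x_{i+l}S^{l-1}\quad(1\le l\le L).$$
If $a>t$ and $a\notin\{i+1,\dots,i+l-1\}$, the automorphisms in $(S_{ab})$ preserve $S^{l-1}$. Applying Lemma 4.1 on each graded piece of $S^{l-1}$ gives
$$x_b\ker(x_{i+l}|S^{l-1})\subseteq S^l\qquad(b>h),\tag{10}$$
$$\|x_aS^{l-1}\|\ge\|S^l\|\qquad(t<a\le i).\tag{11}$$

**Step 1: $2^L\|S^L\|\ge\varepsilon m/2$.**

Call a module *inactive* if it is killed by all $x_b$ with $b>h$. By (10), the factors of
$$0\subseteq S^l\subseteq\ker(x_{i+l}|S^{l-1})\subseteq S^{l-1}$$
are $S^l$, an inactive module, and a copy of $S^l$ with degrees lowered by one. Iterating, we obtain a multigraded chain in $P$ with $2^{L+1}-1$ factors. Of these, $2^L$ are copies of $S^L$ with degrees lowered by at most $L$, and the rest are inactive. Use this chain to refine every main factor $P[j]$ of the chain in $M$.

The members of the original chain in $M$ have total excess $O_t(\delta)$. Each member $Q$ of the chain in $P$ gives one member of the refined chain for each main factor. By (9), these members have total excess
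$$\sum_j\omega_j(\dim Q_{j+2}-\dim Q_j)+O_t(\delta)\le9\eta m.$$
So the sum of the excesses of all members of the refined chain is $O_L(\eta m)$, where the implied constant depends only on $L$.

Apply Lemma 5.1 to bases adapted to the refined chain. Each basis vector then belongs to one factor. For a member $N$ of the chain, $s\in N$ implies $s'\in N$. Hence exactly $\operatorname{ex}N$ pairs have $s\notin N$ and $s'\in N$. It follows that all but $O_L(\eta m)$ pairs have $s$ and $s'$ in the same factor.

By Proposition 4.3(ii), the number of pairs whose label contains an index greater than $h$ is at least
$$\tfrac12\sum_{b>h}\phi_b\ge\tfrac12(2m-h\delta)\ge\varepsilon m.$$
Such a pair cannot have both its vectors in the same inactive factor. The non-main factors of the original chain contain $O_t(\delta)$ basis vectors. By (9), the factors coming from the copies of $S^L$ contain at most $2^L(\|S^L\|+4L\eta m)$ basis vectors of $M_0$. Therefore
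$$\varepsilon m\le2^L\|S^L\|+O_L(\eta m).$$
Taking $t$ large proves Step 1.

**Step 2: the entropy bound.**

By Step 1,
$$\prod_{l=1}^L\frac{2\|S^l\|}{\|S^{l-1}\|}=\frac{2^L\|S^L\|}{\|P\|}\ge\frac\varepsilon4\ge(1-\varepsilon)^L.$$
Choose $l$ with $2\|S^l\|\ge(1-\varepsilon)\|S^{l-1}\|$, and put $S=S^{l-1}$. Then $\|S\|\ge\|S^L\|\ge2^{-L-1}\varepsilon m$. So for $t$ large we have $8\eta m\le\varepsilon\|S\|$.

For each $a$ with $t<a\le i$, inequalities (9) and (11) give
$$2\sum_q\min(\omega_q,\omega_{q+1})\operatorname{rk}(x_a|S_q)\ge2\|x_aS\|-8\eta m\ge(1-2\varepsilon)\|S\|.$$
By Lemma 5.2,
$$\log\dim S\ge(1-2\varepsilon)(i-t)\ge(1-4\varepsilon)D.$$
Every $P_q$ occurs in a main factor of $M$. Hence $\dim S\le\dim P\le\dim M\le4m$, provided $D_0\ge2$. ∎

**Proof of Theorem 2.** The upper bound is (1). For the lower bound, fix $0<\varepsilon<1/4$ and let $G$ be non-capable. Put $\delta=r+1-n$, which is positive by Theorem 1. By Propositions 2.2(a) and 7.1,
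$$\delta\ge\min\left\{\frac{2n}{D_0},\ (1-4\varepsilon)\frac{2n}{\log(4n)}\right\}.$$
The constant $D_0$ does not depend on $p$, and for large $n$ the second term is the smaller. Since $\varepsilon$ is arbitrary, $r_p(n)\ge n+(2-o(1))\,n/\log n$ uniformly in $p$. ∎
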